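\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\bPic}{\operatorname{b-Pic}}
\newcommand{\Pic}{\operatorname{Pic}}

\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\oo{\mathcal{O}}
\def\xx{\mathcal{X}}
\def\LL{\mathcal{L}}
\def\Lbar{\bar{L}}
\def\Mbar{\bar{M}}
\def\Nbar{\bar{N}}
\def\Ar{\mathrm{Ar}}
\def\omar{\omega_{\Ar}}
\def\opar{\oo(P)_{\Ar}}
\def\oqar{\oo(Q)_{\Ar}}
\def\d{\mathrm{d}}
\def\ddc{\mathrm{dd}^c}
\def\dA{\mathrm{d}A}
\def\one{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[Chern-Weil formula for the family Arakelov metric]{An elementary proof of the Chern-Weil formula for the family Arakelov metric}
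\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Chern-Weil theorem of M.~Jespers and R.~de~Jong for line bundles with the Arakelov metric on a semistable one-parameter family of complex curves. An energy estimate on the fibers determines the metric up to a bounded factor, and the theorem then reduces to two calculations at a node. The proof also yields the exact error in the Chern-Weil formula on each individual model.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Let $\Lbar_1,\Lbar_2$ be smooth hermitian line bundles on a smooth complex algebraic surface $S$, and let $\xx$ be a smooth completion of $S$ with normal crossings boundary. If the metrics are good in the sense of D.~Mumford \cite{mu}, they single out extensions $[\Lbar_i,\xx]$ over $\xx$, and
\begin{equation} \label{naive}
[\Lbar_1,\xx]\cdot[\Lbar_2,\xx]=\int_S c_1(\Lbar_1)\wedge c_1(\Lbar_2) \, .
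\end{equation}
J.I.~Burgos Gil, J.~Kramer and U.~K\"uhn \cite{bkk} found that (\ref{naive}) is false for the line bundle of Jacobi forms on a universal elliptic curve. Its metric still singles out a $\qq$-line bundle on each $\xx$, the \emph{Mumford-Lear extension}, but the left hand side now depends on $\xx$. They showed that equality is recovered in the limit over all $\xx$, that is, for the intersection product of b-divisors. M.~Jespers and R.~de~Jong \cite{jdj} extended this to the Arakelov metric on families of curves of any positive genus. The purpose of this paper is to prove their result by elementary means.

We fix the following notation. Let $C^0$ be a smooth connected complex algebraic curve with smooth completion $C$. The points of $C\setminus C^0$ are called cusps. Let $\pi\colon S\to C^0$ be a smooth proper family of connected curves of genus $g\geq 1$. We assume throughout that its minimal regular model $\xx_0\to C$ is semistable. By a \emph{model} we mean a smooth completion of $S$, with normal crossings boundary, to which $\pi$ extends. The models form a directed set $\I$ under domination. We write $\omar$ for the relative cotangent bundle, and $\opar$ for the line bundle of a section $P$ of $\pi$, each with its fiberwise Arakelov metric. Definitions are recalled in Sections~\ref{sec:ml} and~\ref{sec:metric}.

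The two statements to be proved are \cite[Theorems~1.2 and~1.3]{jdj}.

\begin{thm}[Jespers and de Jong] \label{existence}
Let $\Lbar=\Nbar\otimes\pi^*\Mbar$, where $\Nbar$ is $\opar$ or $\omar$, and where $\Mbar$ is a smooth hermitian line bundle on $C^0$ that is good on $C$. Then $\Lbar$ has a Mumford-Lear extension on every $\xx\in\I$, and these extensions define a b-line bundle $[\Lbar]\in\bPic_\qq(\I)$.
\end{thm}

\begin{thm}[Jespers and de Jong] \label{chernweil}
Let $P,Q$ be sections of $\pi$. For $i=1,2$ let $\Lbar_i=\Nbar_i\otimes\pi^*\Mbar_i$, where $\Nbar_i$ is one of $\opar$, $\oqar$, $\omar$ and where $\Mbar_i$ is good on $C$. Then the pair $([\Lbar_1],[\Lbar_2])$ is integrable, its intersection number is rational, and
\[ [\Lbar_1]\cdot[\Lbar_2]=\int_S c_1(\Lbar_1)\wedge c_1(\Lbar_2) \, . \]
\end{thm}

We obtain Theorem~\ref{chernweil} from an exact formula on each model. Let $\Sigma(\xx)$ be the set of nodes of the boundary of $\xx$. For $e\in\Sigma(\xx)$ let $m_e,n_e$ be the multiplicities, in their fiber, of the two branches through $e$.

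\begin{thm} \label{defect}
There are rational numbers $c_e\geq 0$, for $\xx\in\I$ and $e\in\Sigma(\xx)$, such that
\[ \df(\xx)=\frac13\sum_{e\in\Sigma(\xx)}\frac{c_e^2}{(m_en_e)^3} \]
tends to zero along $\I$ and has the following property. Let $\Lbar_1,\Lbar_2$ be as in Theorem~\ref{chernweil}, of relative degrees $d_1,d_2$. Then $c_1(\Lbar_1)\wedge c_1(\Lbar_2)$ is absolutely integrable, and for all $\xx\in\I$ we have
\[ [\Lbar_1,\xx]\cdot[\Lbar_2,\xx]=\int_S c_1(\Lbar_1)\wedge c_1(\Lbar_2)+d_1d_2\df(\xx) \, . \]
\end{thm}

Here is the idea. At a node $e$ of $\xx_0$ the family is given by $xy=t$. Put $u=-\log|x|^2$, $v=-\log|y|^2$ and $\ell=u+v$. A nearby fiber consists of a part of bounded size together with cylinders of length $\ell$, one for each node. On such a surface, a function whose Laplacian is $O(1/\ell)$ both uniformly and in $L^1$ has bounded oscillation. So the equation that defines the Arakelov metric need only be solved up to an error $O(1/\ell)$, and this can be done by hand. The outcome is that the logarithm of the metric has a single kind of singularity, a rational multiple of $uv/(u+v)$ at each node. This function reproduces itself under blowing up, which gives the intersection numbers. Its mean over the cylinder is $\ell/6$, which gives the integral.

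The proof in \cite{jdj} rests on the main theorems of de Jong's paper \cite{dj}, which are proved with Lear's extension theorem and the nilpotent orbit theorem for variations of mixed Hodge structure. It further uses skeleta, S.~Zhang's admissible pairing \cite{zh}, and the convergence of discrete Laplacians on metrized graphs \cite{bf}. More general Chern-Weil formulae have since been obtained by A.M.~Botero, Burgos Gil, D.~Holmes and de Jong \cite{bbhj} and M.~Xia \cite{xia} using pluripotential theory, and by R.~Guo \cite{guo} for adelic line bundles. To apply these one must first control the singularities of the metric, and they do not supply the logarithmic growth asserted in Theorem~\ref{existence}. We use none of these results. Apart from the basic properties of the Arakelov metric, we need only textbook facts on fibered surfaces, the Poisson equation on a compact Riemann surface, and the formulae of Stokes and Poincar\'e-Lelong.

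Several ingredients have precedents. The function $uv/(u+v)$ and its behavior under blow-ups come from the genus one computation in \cite{bkk}. The Gram matrix calculation in Lemma~\ref{canonical} is that of S.~Shivaprasad \cite{sh}, see also \cite[Section~16]{dj}; we keep track of the error term. The identities in Proposition~\ref{positive} are the curvature forms of two isometries from \cite{dj}, and their use follows the Hodge index arguments of G.~Faltings \cite{fa}. Asymptotics of the Arakelov metric and Green's function are due to J.~Jorgenson \cite{jo} and R.~Wentworth \cite{we} for one node, and to de Jong \cite{dj} and Faltings \cite{fadeg} in general; see also O.~Amini and N.~Nicolussi \cite{an}. Thus for Theorem~\ref{singularity} below we claim only the short proof. Fiberwise potentials of smooth forms, as in Lemma~\ref{bounded}, are studied by spectral methods by J.~Cao \cite{cao}.

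The paper is organized as follows. Sections~\ref{sec:ml} and~\ref{sec:metric} contain the definitions and a positivity statement. In Section~\ref{sec:fibers} we prove two estimates on degenerating fibers, from which we read off the singularities of the Arakelov metric in Section~\ref{sec:sing}. Theorem~\ref{existence} is proved in Section~\ref{sec:existence}, and Theorems~\ref{chernweil} and~\ref{defect} in Section~\ref{sec:cw}. In Section~\ref{sec:modular} we compare with the numbers found in \cite{bkk}. \\

\noindent We put $\ddc=\frac{i}{2\pi}\partial\bar\partial$, so that $\ddc\log|z|^2=\delta_0$. Near a cusp, $t$ denotes a local coordinate on $C$ centered there, and $\ell=-\log|t|^2$.

\section{Mumford-Lear extensions and their intersection product} \label{sec:ml}

We recall the definitions of \cite[Section~3]{bkk} and \cite[Sections~2 and~3]{jdj} in the form in which we use them. Let $\Lbar=(L,\|\cdot\|)$ be a smooth hermitian line bundle on $S$ and let $\xx\in\I$. An \emph{extension} $\LL$ of $L$ over $\xx$ is the formal $k$-th root of a line bundle on $\xx$ extending $L^{\otimes k}$, for some $k>0$. Choose a smooth metric $\|\cdot\|_0$ on $\LL$, with first Chern form $\theta$. We call the smooth function
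\[ \varphi=\log\left(\|\cdot\|^2/\|\cdot\|_0^2\right) \]
on $S$ the \emph{weight} of $\Lbar$ on $\LL$. Up to a bounded function it is independent of $\|\cdot\|_0$, and we have $c_1(\Lbar)=\theta-\ddc\varphi$. Twisting $\LL$ by $\oo(qY)$, where $q\in\qq$ and $Y$ is a boundary divisor with local equation $z$, changes the weight locally by $-q\log|z|^2+O(1)$.

We say that $\LL$ is the \emph{Mumford-Lear extension} $[\Lbar,\xx]$ if $\varphi=O(\log(-\log|z|))$ near all but finitely many points of the boundary, where $z$ is a local equation of the boundary. There is at most one such extension. If it exists for all $\xx$, and the classes $[\Lbar,\xx]$ are compatible with pushforward, they form an element $[\Lbar]$ of $\bPic_\qq(\I)=\varprojlim\,(\Pic(\xx)\otimes\qq)$. A pair $([\Lbar_1],[\Lbar_2])$ is \emph{integrable} if the net $[\Lbar_1,\xx]\cdot[\Lbar_2,\xx]$ has a finite limit along $\I$. This limit is then written $[\Lbar_1]\cdot[\Lbar_2]$.

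For a smooth hermitian line bundle $\Mbar$ on $C^0$, a Mumford-Lear extension over $C$ is an extension with weight $O(\log\ell)$ at every cusp. We need just two properties of a good $\Mbar$, both immediate from the definition in \cite{mu}: it has a Mumford-Lear extension, and $c_1(\Mbar)$ is absolutely integrable, being of Poincar\'e growth at the cusps.

\section{The Arakelov metric} \label{sec:metric}

On a compact connected Riemann surface of genus $g\geq1$, let $\alpha_1,\ldots,\alpha_g$ be any basis of the holomorphic $1$-forms. Put $\alpha_{jk}=\frac{i}{2\pi}\alpha_j\wedge\bar\alpha_k$ and $H_{jk}=\int\alpha_{jk}$. The canonical volume form, of mass one, is
\begin{equation} \label{mu}
\mu=\frac1g\sum_{j,k}(H^{-1})_{kj}\,\alpha_{jk} \, .
\end{equation}
The metric of $\opar$ is determined by the conditions
\begin{equation} \label{normalization}
c_1(\opar)=\mu \, , \qquad \int\log\|1\|^2\,\mu=0 \, ,
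\end{equation}
where $1$ is the canonical section. The metric of $\omar$ is the one that makes the residue map $(\omar\otimes\opar)|_P\to\cc$ an isometry for all $P$. It satisfies $c_1(\omar)=(2g-2)\mu$. Both metrics vary smoothly in smooth families. For these facts see \cite{ar} and \cite{fa}.

On $S$ we write $w=c_1(\omar)$ and $\eta_P=c_1(\opar)$. The next proposition will serve only to show that our integrals converge absolutely.

\begin{prop} \label{positive}
The form $w$ is semipositive on $S$. For each section $P$, so is the form $B=2\eta_P+w+\pi^*P^*w$.
\end{prop}

\begin{proof}
We start with two remarks on an arbitrary smooth family $p$ of curves of genus $g$ over a complex manifold. First, let $P$ be a section, and let $\eta$ be a closed $(1,1)$-form whose restriction to each fiber is a multiple of $\mu$. Then $p_*(\log\|1\|^2\,\eta)=0$ by (\ref{normalization}). The Poincar\'e-Lelong formula and the residue isometry give, respectively,
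\begin{equation} \label{rules}
p_*(\eta_P\wedge\eta)=P^*\eta \, , \qquad P^*\eta_P=-P^*w \, .
\end{equation}
Second, if a real $(1,1)$-form $\nu$ restricts to zero on the fibers, then $p_*(\nu^2)\leq0$. Indeed, we may assume that the base is a disc. Then $\nu$ is given by a hermitian $2\times2$ matrix with a zero on the diagonal, and such a matrix has determinant $\leq0$.

Now let $P$ be a local holomorphic section of $\pi$, and shrink $C^0$ to its domain. The first projection $p\colon S\times_{C^0}S\to S$ has two sections, the diagonal $\Delta$ and the base change $P'$ of $P$. By (\ref{rules}) we have $B=-p_*((\eta_\Delta-\eta_{P'})^2)$, so $B\geq0$. The form $\nu=(2g-2)\eta_P-w$ vanishes on the fibers of $\pi$, and (\ref{rules}) gives
\[ 0\leq\pi_*(B^2)=\pi_*(w^2)+4g\,P^*w \, , \qquad 0\geq\pi_*(\nu^2)=\pi_*(w^2)-4g(g-1)\,P^*w \, . \]
Subtracting, we find $4g^2P^*w\geq0$. Every non-vertical tangent vector of $S$ is tangent to a local section, so $w\geq0$ by continuity.
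\end{proof}

\section{Two estimates on degenerating fibers} \label{sec:fibers}

In this section and the next we work near one cusp. Let $Z\subset\xx_0$ be the fiber over it, with normalization $\tilde Z$ and set of nodes $\Sigma$. Let $S_t$ be the fiber over a small $t\neq0$. All estimates are uniform on $S_t$ as $t\to0$.

After rescaling $t$, we can choose disjoint closed coordinate bidiscs $U_e=\{|x|,|y|\leq1\}$ around the nodes $e\in\Sigma$, on which $t=xy$. Put $u=-\log|x|^2$ and $v=-\log|y|^2$, so that $u+v=\ell$. The \emph{neck} $S_t\cap U_e$ is the cylinder $0\leq u\leq\ell$, and we denote its indicator function by $\one_e$. Cutting all necks along $u=v$ divides $S_t$ into pieces $S_t(Y)$, one for each irreducible component $Y$ of $Z$.

The relative dualizing sheaf $\omega$ is generated on $U_e$ by $\d x/x=-\d y/y$. A suitable smooth metric on $\omega$ therefore gives area forms $\dA$ on the fibers that equal $\frac{i}{2\pi}\,\d x\wedge\d\bar x/|x|^2$ on the necks. Each neck has area $\ell$, and on it $\ddc f(u)=f''(u)\,\dA$. Let $r=\min(u,v)$ on the necks and $r=0$ elsewhere, and put $\rho=e^{-r/2}$. Thus $\rho=\max(|x|,|y|)$ on the necks, and
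\begin{equation} \label{areas}
\int_{S_t}\dA=O(\ell) \, , \qquad \int_{S_t}(1+r)\rho\,\dA=O(1) \, .
\end{equation}
We call a family of $2$-forms on the $S_t$ \emph{negligible} if it is $O(\ell^{-2}+\rho\,\ell^{-1})\,\dA$. Its density is then $O(1/\ell)$, both uniformly and in $L^1(\dA)$. The symbol $\approx$ denotes equality on the fibers up to a negligible form.

Let $\tau$ be a smooth $(1,1)$-form on a neighborhood of $Z$ in $\xx_0$. Substituting $\d y=-y\,\d x/x$, we find on a neck
\[ \tau=\left(\tau_1(x)|x|^2+\tau_2(y)|y|^2+O(|t|)\right)\dA \, , \]
where $\tau_1,\tau_2$ are the coefficients of the restrictions of $\tau$ to the two branches of $Z$. Off the necks the family is smooth. It follows that
\begin{equation} \label{smooth}
\tau|_{S_t}=O(\rho)\,\dA \, , \qquad \int_{S_t(Y)}\tau=\int_Y\tau+O(\ell|t|) \, , \qquad \tau\approx0 \ \text{ if } \ \tau|_{\tilde Z}=0 \, .
\end{equation}

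Our first estimate describes the canonical volume form.

\begin{lem} \label{canonical}
There are rational numbers $c_e\geq0$, and a smooth real $(1,1)$-form $\beta$ near $Z$ with $\int_Y\beta\in\qq$ for all $Y$, such that
\[ \mu\approx\beta+\frac2\ell\sum_{e\in\Sigma}c_e\one_e\,\dA \, . \]
\end{lem}

\begin{proof}
The sheaf $\pi_*\omega$ is locally free, with fiber $H^0(Z,\omega)$ at the cusp. This is the space of $1$-forms on $\tilde Z$ that are holomorphic except for simple poles, with opposite residues, at the two points over each node. Taking residues on the branches $y=0$ maps it to $\cc^\Sigma$. The kernel consists of the holomorphic forms on $\tilde Z$. The image $W$ is cut out by the residue theorem on each component, and so is defined over $\qq$.

Choose a local frame $\alpha_1,\ldots,\alpha_g$ of $\pi_*\omega$, with residues $a_{je}$ on $Z$, as follows. The residue vectors of $\alpha_1,\ldots,\alpha_h$ are an orthonormal basis of $W$. The remaining $\alpha_j$ restrict on $Z$ to a union of bases of the holomorphic forms on the components of $\tilde Z$, orthonormal for $\frac{i}{2\pi}\int\alpha\wedge\bar\alpha'$. On a neck we have $\alpha_j=(a_{je}+O(\rho))\,\d x/x$, and hence on $S_t$
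\begin{equation} \label{products}
\alpha_{jk}=\Big(\sum_e a_{je}\bar a_{ke}\one_e+O(\rho)\Big)\dA \, .
\end{equation}
For $j>h$ the residues vanish, so that on $U_e$ we can write $\alpha_j=(xf_1+yf_2)\,\d x/x=f_1\,\d x-f_2\,\d y$ with $f_1,f_2$ holomorphic. By a partition of unity, such an $\alpha_j$ is induced by a smooth $(1,0)$-form near $Z$. So (\ref{smooth}) applies to $\alpha_{jk}$ when $j,k>h$. Together with (\ref{areas}) and (\ref{products}) this gives the shape of $H$, and block inversion gives that of $H^{-1}$:
\[ H=\begin{pmatrix}\ell I+O(1)&O(1)\\O(1)&I+O(\ell^{-1})\end{pmatrix} , \qquad
H^{-1}=\begin{pmatrix}\ell^{-1}I+O(\ell^{-2})&O(\ell^{-1})\\O(\ell^{-1})&I+O(\ell^{-1})\end{pmatrix} . \]
Insert this and (\ref{products}) into (\ref{mu}). Since $\alpha_{jk}=O(\rho)\,\dA$ whenever $j>h$ or $k>h$, all error terms are negligible. We obtain the formula of the lemma with
\[ \beta=\frac1g\sum_{j>h}\alpha_{jj} \, , \qquad c_e=\frac1{2g}\sum_{j\leq h}|a_{je}|^2 \, . \]
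Here $g\int_Y\beta$ is the geometric genus of $Y$. The number $2gc_e$ is a diagonal entry of the orthogonal projection onto $W$, and is therefore rational.
\end{proof}

We need two functions for each node. Choose a smooth function $0\leq\chi_e\leq1$ that is supported in the interior of $U_e$ and equals one near $e$, and put
\[ \psi_e=\chi_e\,\frac{uv}{\ell} \, , \qquad \xi_e=\chi_e\,\frac u\ell \, . \]
Note that $0\leq\psi_e\leq r$ and $0\leq\xi_e\leq1$. Define forms $\gamma_e,\gamma_e'$ near $Z$, supported in $U_e$, by
\[ (\gamma_e,\gamma_e')=\begin{cases}(\ddc(\chi_eu),\,0)&\text{where }|x|>|y| \, ,\\ (\ddc(\chi_ev),\,\ddc\chi_e)&\text{where }|y|>|x| \, ,\end{cases} \]
and by zero elsewhere. They vanish near $e$ and are smooth. As $\ddc u=-\delta_0$ on the $x$-disc, and likewise for $v$, the form $\gamma_e$ has integral one over each of the two branches. We have
\begin{equation} \label{models}
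\ddc\psi_e\approx\gamma_e-\frac2\ell\one_e\,\dA \, , \qquad \ddc\xi_e\approx\gamma_e' \, .
\end{equation}
Indeed, near $e$ these are equalities on the fibers. On the rest of the neck $\rho$ is bounded below, and the errors are $O(1/\ell)\,\dA$ because $uv/\ell=u-u^2/\ell=v-v^2/\ell$ and $u/\ell=1-v/\ell$.

The second estimate is the heart of the paper. We write $\osc f=\sup f-\inf f$.

\begin{lem} \label{bounded}
Let $\tau$ be a smooth real $(1,1)$-form near $Z$ with $\int_Y\tau=0$ for all $Y$. Let $f$ be a family of smooth real functions on the $S_t$ with $\ddc f\approx\tau$. Then $\osc_{S_t}f=O(1)$.
\end{lem}

\begin{proof}
We first reduce to $\tau=0$. By the assumption on $\tau$ we can solve $\ddc k=\tau$ on $\tilde Z$. Let $\chi_e'$ be the function on $\tilde Z$ that equals $\chi_e$ on the branch $x=0$ at $e$ and vanishes elsewhere, so that $\ddc\chi_e'=\gamma_e'|_{\tilde Z}$. Choose real numbers $s_e$ such that $K=k-\sum s_e\chi_e'$ takes equal values at the two points over each node. Then $K$ extends to a smooth function near $Z$: use $K(x,0)+K(0,y)-K(0,0)$ at a node, and a partition of unity. By (\ref{models}) and (\ref{smooth}) we have
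\[ \ddc\Big(K+\sum s_e\xi_e\Big)\approx\ddc K+\sum s_e\gamma_e'\approx\tau \, . \]
Subtracting the bounded function $K+\sum s_e\xi_e$ from $f$, we may assume that $\ddc f\approx0$.

Let $D\subset D'$ be the discs of radius $1$ and $2$ about the origin of $\cc$. There is a constant $c$ such that for every smooth function $f$ on $D'$
\[ \osc_Df\leq c\,\big(\|\nabla f\|_{L^2(D')}+\sup\nolimits_{D'}|\Delta f|\big) \, . \]
(Subtract the logarithmic potential of $\Delta f$, and apply the mean value property to the gradient of the harmonic remainder.) We can cover $S_t$ by $O(\ell)$ coordinate discs $D$, such that the corresponding $D'$ have bounded overlap and $\dA$ is uniformly comparable on each $D'$ to the euclidean area form. For this use the coordinate $\log x$ on the necks, and finitely many fixed charts of the family elsewhere. Since $S_t$ is connected, $\osc_{S_t}f$ is at most the sum of the $\osc_Df$. The Cauchy-Schwarz inequality and the uniform bound $O(1/\ell)$ on the density of $\ddc f$ now give
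\[ \osc_{S_t}f=O\big(\sqrt{\ell E}+1\big) \, , \qquad \text{where} \quad E=\frac{i}{2\pi}\int_{S_t}\partial f\wedge\bar\partial f \, . \]
On the other hand, Stokes's formula and the $L^1$ bound give
\[ E=-\int_{S_t}(f-\inf f)\,\ddc f=O\big(\ell^{-1}\osc_{S_t}f\big) \, . \]
Hence $\osc_{S_t}f=O(\sqrt{\osc_{S_t}f}+1)$, and the lemma follows.
\end{proof}

\section{The singularities of the Arakelov metric} \label{sec:sing}

Put $\Psi=\sum c_e\psi_e$ and $\sigma=\beta+\sum c_e\gamma_e$. Lemma~\ref{canonical} and (\ref{models}) give
\begin{equation} \label{sigma}
\mu+\ddc\Psi\approx\sigma \, .
\end{equation}
The numbers $\int_Y\sigma$ are rational. Their sum is one, as we see by integrating (\ref{sigma}) over $S_t$ and letting $t\to0$. Further, for every smooth $(1,1)$-form $\tau$ near $Z$ we have
\begin{equation} \label{mean}
\int_{S_t}\Psi\,\tau=O(1) \, , \qquad \int_{S_t}\Psi\,\mu=\frac\ell3\sum_{e\in\Sigma}c_e^2+O(1) \, .
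\end{equation}
The first estimate follows from $\Psi=O(r)$, (\ref{areas}) and (\ref{smooth}). For the second we apply Lemma~\ref{canonical}. The form $\beta$ and the negligible form contribute $O(1)$, and the mean of $\psi_e$ over its neck is $\ell^{-2}\int_0^\ell u(\ell-u)\,\d u+O(1)=\ell/6+O(1)$.

\begin{thm} \label{singularity}
Let $\Lbar$ be $\opar$ or $\omar$, and let $d$ be its relative degree. Then $L$ has an extension over $\xx_0$ on which the weight is $d\cdot\Psi+O(1)$ near the fiber over each cusp.
\end{thm}

\begin{proof}
We start from the line bundle $\oo(P)$ or $\omega$ on $\xx_0$ and twist it by $\qq$-divisors supported on $Z$. This can be done for one cusp at a time, and we allow $P$ to be a section of $\xx_0$ defined only near that cusp. Note that a section cannot pass through a node, as $\d t$ vanishes there.

By Zariski's lemma \cite[Theorem~9.1.23]{liu}, the kernel of the intersection matrix of the components of $Z$ is spanned by $Z$. As $Z$ is reduced, the image consists of all vectors with sum zero. So there is a twist $\LL$ by a $\qq$-divisor $\sum n_YY$ such that $\deg\LL|_Y=d\int_Y\sigma$ for all $Y$. Let $\|\cdot\|_0$, $\theta$ and $\varphi$ be as in Section~\ref{sec:ml}. On the fibers we have $\theta-\ddc\varphi=d\cdot\mu$, and thus by (\ref{sigma})
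\[ \ddc(\varphi-d\cdot\Psi)\approx\theta-d\cdot\sigma \, . \]
The right hand side has integral zero over each $Y$. Lemma~\ref{bounded} gives
\[ \varphi=d\cdot\Psi+b(t)+O(1) \]
for some function $b$ of $t$ alone. It remains to show that $b\in\qq\ell+O(1)$, because a twist by a rational multiple of $Z$ then removes $b$.

Let $\Lbar=\opar$. By (\ref{normalization}) we have
\[ -b(t)=\int_{S_t}\Psi\,\mu+\int_{S_t}\log\|1\|_0^2\,\mu+O(1) \, . \]
The first integral lies in $\qq\ell+O(1)$ by (\ref{mean}). In the second, cut off the logarithmic pole of $\log\|1\|_0^2$ along $P$, and call the resulting function $G$. This changes the integral by $O(1)$, since $\mu=O(1)\,\dA$. On a neck with branches $\{y=0\}\subset Y$ and $\{x=0\}\subset Y'$ we have $G=-n_Yv-n_{Y'}u+O(1)$, with mean $-(n_Y+n_{Y'})\ell/2+O(1)$. On all of $S_t(Y)$ we have $G=-n_Y\ell+O(1+r)$, so that (\ref{areas}) and (\ref{smooth}) give
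\[ \int_{S_t}G\,\beta=-\ell\sum_Yn_Y\int_Y\beta+O(1) \, . \]
Finally $G=O(\ell)$ has bounded integral against a negligible form. By Lemma~\ref{canonical} we conclude that $\int_{S_t}G\,\mu\in\qq\ell+O(1)$, as required.

Let $\Lbar=\omar$. Choose a local section $P$ through a smooth point of $Z$, and let $\LL_P$ be the extension of $\oo(P)$ just obtained. The section of $P^*(\omar\otimes\opar)$ with residue one has norm one. It is a meromorphic section of $P^*(\LL\otimes\LL_P)$, so for the smooth metrics its log-norm lies in $\qq\ell+O(1)$. Since $\Psi$ is bounded along $P$, comparing the two norms gives $b\in\qq\ell+O(1)$.
\end{proof}

Let $\A$ be the group of smooth hermitian line bundles on $S$ generated by $\omar$, by all $\opar$, and by all $\pi^*\Mbar$ for which $\Mbar$ has a Mumford-Lear extension over $C$. If $\Lbar\in\A$ has relative degree $d$, then $c_1(\Lbar)$ restricts to $d\cdot\mu$ on the fibers. Weights are additive, so by Theorem~\ref{singularity} there is an extension of $L$ over $\xx_0$ with weight
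\begin{equation} \label{weight}
\varphi=d\cdot\Psi+O(\log\ell)
\end{equation}
near the fiber over each cusp.

\section{Proof of Theorem \ref{existence}} \label{sec:existence}

Theorem~\ref{existence} is contained in part (a) of the following result.

\begin{prop} \label{blowup}
The numbers $c_e$ of Lemma~\ref{canonical} extend to a system of rational numbers $c_e\geq0$, indexed by the nodes of all models, with the following properties.
\begin{enumerate}
\item[(a)] Each $\Lbar\in\A$ has a Mumford-Lear extension on each $\xx\in\I$, and these extensions are compatible with pushforward.
\item[(b)] For $\Lbar_1,\Lbar_2\in\A$ of relative degrees $d_1,d_2$, the number $[\Lbar_1,\xx]\cdot[\Lbar_2,\xx]-d_1d_2\df(\xx)$ does not depend on $\xx$.
\item[(c)] The number $\df(\xx)$ tends to zero along $\I$.
\end{enumerate}
\end{prop}

\begin{proof}
As $g\geq1$, every model dominates $\xx_0$, and every morphism of models is a composition of blow-ups of boundary points \cite[Theorems~9.3.21 and~9.2.7]{liu}. We show by induction that $\Lbar\in\A$, of relative degree $d$, has an extension $\LL$ over $\xx$ whose weight is $O(\log\ell)$ near the smooth points of the boundary, and is
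\begin{equation} \label{node}
\varphi=d\,c_e\,\frac{uv}{mn\ell}+O(\log\ell)
\end{equation}
near each node $e$. Here $u=-\log|x|^2$ and $v=-\log|y|^2$ for suitable coordinates at $e$ with $t=x^my^n$, so that $\ell=mu+nv$. Near a smooth point of the boundary $t$ is a unit times a power of a local equation, so such an $\LL$ is the Mumford-Lear extension. For $\xx_0$ the claim is (\ref{weight}).

Let $p\colon\xx'\to\xx$ be the blow-up of a boundary point, with exceptional curve $E$. If the point is smooth on the boundary, we take $\LL'=p^*\LL$ and give the new node the coefficient zero. Neither the intersection numbers nor $\df$ change.

If the point is a node $e$, consider the chart $x=x'$, $y=x'y'$, in which $E=\{x'=0\}$. Then $u=u'$, $v=u'+v'$ and $\ell=(m+n)u'+nv'$, and therefore
\[ \frac{uv}{mn\ell}=\frac{u'}{mn(m+n)}+\frac{u'v'}{(m+n)n\ell} \, . \]
The last term has the shape required by (\ref{node}) at the origin, and is bounded near the other points of $E$ in this chart. The other chart is symmetric. So the claim holds on $\xx'$ if we give both new nodes the coefficient $c_e$ and put
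\[ \LL'=p^*\LL\otimes\oo\Big(-\frac{d\,c_e}{mn(m+n)}\,E\Big) \, . \]
In both cases $p_*\LL'=\LL$, which proves (a).

Since $E^2=-1$, blowing up $e$ subtracts $d_1d_2c_e^2/(mn(m+n))^2$ from the intersection number. It subtracts $c_e^2/(mn(m+n))^2$ from $\df$, because
\[ \frac1{(mn)^3}-\frac1{(m(m+n))^3}-\frac1{((m+n)n)^3}=\frac3{(mn(m+n))^2} \, . \]
This proves (b), and shows that $\df$ is non-increasing along $\I$.

Finally, the sum $\sum c_e^2/(m_en_e)$ is the same on all models, because $\frac1{mn}=\frac1{m(m+n)}+\frac1{(m+n)n}$. Starting from $\xx_0$, blow up all nodes $k$ times in succession. On the resulting model $\xx_k$ every node has $m_en_e>k$, so $\df(\xx_k)\leq\df(\xx_0)/k^2$. With the monotonicity this gives (c).
\end{proof}

\section{Proof of Theorems \ref{chernweil} and \ref{defect}} \label{sec:cw}

It remains to compute the integral, and for this the model $\xx_0$ suffices.

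\begin{prop} \label{integral}
Let $\Lbar_1,\Lbar_2\in\A$ have relative degrees $d_1,d_2$ and first Chern forms $\eta_1,\eta_2$. If $\eta_1\wedge\eta_2$ is non-negative or absolutely integrable, then
\[ \int_S\eta_1\wedge\eta_2=[\Lbar_1,\xx_0]\cdot[\Lbar_2,\xx_0]-d_1d_2\df(\xx_0) \, . \]
In particular, the integral is finite in the first case too.
\end{prop}

\begin{proof}
Write $\eta_i=\theta_i-\ddc\varphi_i$, where $\theta_i$ is the first Chern form of a smooth metric on $[\Lbar_i,\xx_0]$ and $\varphi_i$ is the weight. On $C^0$ we then have
\[ \pi_*(\eta_1\wedge\eta_2)=\pi_*(\theta_1\wedge\theta_2)-\ddc F \, , \qquad F=\pi_*(\varphi_1\eta_2+\varphi_2\theta_1) \, . \]
On $S_t$ the form $\eta_2$ equals $d_2\,\mu$, and $\theta_1$ has bounded total variation by (\ref{areas}) and (\ref{smooth}). So near a cusp with set of nodes $\Sigma$, the estimates (\ref{weight}) and (\ref{mean}) give
\[ F=d_1d_2\,\frac\ell3\sum_{e\in\Sigma}c_e^2+O(\log\ell) \, . \]
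For large $R$, let $C_R$ be the complement in $C$ of the discs $\ell>R$ around the cusps. Let $\Phi(R)$ be the sum over the cusps of the mean of $F$ on the circle $\ell=R$. Then $\Phi(R)=d_1d_2\df(\xx_0)R+O(\log R)$, and Stokes's formula gives $\int_{C_R}\ddc F=\Phi'(R)$. Hence
\[ \int_{\pi^{-1}C_R}\eta_1\wedge\eta_2=\int_{\pi^{-1}C_R}\theta_1\wedge\theta_2-\Phi'(R) \, . \]
Average this identity over $R\in[T,2T]$ and let $T\to\infty$. Under either hypothesis the left hand side tends to $\int_S\eta_1\wedge\eta_2$, a priori possibly $+\infty$. The right hand side tends to $\int_{\xx_0}\theta_1\wedge\theta_2-d_1d_2\df(\xx_0)$, and the last integral is $[\Lbar_1,\xx_0]\cdot[\Lbar_2,\xx_0]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{chernweil} and \ref{defect}]
We check that $c_1(\Lbar_1)\wedge c_1(\Lbar_2)$ is absolutely integrable. As $\Psi$ is bounded along a section $P$, Theorem~\ref{singularity} shows that $P^*\omar$ has a Mumford-Lear extension over $C$. Thus $\pi^*P^*\omar\in\A$. By Proposition~\ref{positive}, the forms $w$, $\pi^*P^*w$ and $B$ are semipositive first Chern forms of elements of $\A$, and $2\eta_P=B-w-\pi^*P^*w$. The same holds for $Q$. So $c_1(\Nbar_1)\wedge c_1(\Nbar_2)$ is a linear combination of non-negative forms, each of which has finite integral by Proposition~\ref{integral}. A mixed term $c_1(\Nbar_i)\wedge\pi^*c_1(\Mbar_j)$ has total variation $|d_i|\int_{C^0}|c_1(\Mbar_j)|$, which is finite. The term $\pi^*c_1(\Mbar_1)\wedge\pi^*c_1(\Mbar_2)$ is zero.

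Proposition~\ref{integral} now gives the formula of Theorem~\ref{defect} for $\xx_0$, and shows that the integral is rational. Parts (b) and (c) of Proposition~\ref{blowup} give the rest of Theorem~\ref{defect}. Passing to the limit along $\I$ we obtain Theorem~\ref{chernweil}.
\end{proof}

\begin{remark}
The space $W$ in the proof of Lemma~\ref{canonical} is the cycle space of the dual graph of $Z$. So for a node $e$ of $\xx_0$ we have $c_e=0$ exactly when $e$ disconnects its fiber. Suppose that $d_1d_2\neq0$. Then (\ref{naive}) holds on every model if all nodes of $\xx_0$ are of this kind, and otherwise it holds on none.
\end{remark}

\section{Modular elliptic surfaces} \label{sec:modular}

We close by checking Theorem~\ref{defect} against the example of \cite{bkk}. Let $S$ be the universal elliptic curve with full level $N\geq3$, and let $p_N$ be the number of cusps. Each singular fiber of $\xx_0$ is an $N$-gon. The space $W$ is then spanned by a vector with entries $\pm1$, so that $c_e=1/(2N)$ at each of the $Np_N$ nodes, and $\df(\xx_0)=p_N/(12N)$.

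The line bundle $\Lbar$ of Jacobi forms studied in \cite{bkk} is the tensor product of $\oo(O)_\Ar^{\otimes8}$, where $O$ is the zero section, and the pullback of a good line bundle \cite[Section~14]{jdj}. By bilinearity, Theorem~\ref{defect} gives
\[ [\Lbar,\xx_0]\cdot[\Lbar,\xx_0]-\int_Sc_1(\Lbar)\wedge c_1(\Lbar)=64\cdot\frac{p_N}{12N}=\frac{16\,p_N}{3N} \, . \]
This agrees with \cite{bkk}, where the two terms on the left are found separately to be $16(N^2+1)p_N/(3N)$ and $16Np_N/3$.

\end{document}
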